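\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\dlog}{d^{\log}}
\DeclareMathOperator{\Sing}{Sing}

\title{Stratified General Position and Resolution of Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every real or complex projective variety we construct a stratified submersive family that is induced by a family of Nash diffeomorphisms of a resolution of singularities. The resolution is an isomorphism over the nonsingular locus, and the stratification does not subdivide this locus.
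\end{abstract}

\maketitle

McCrory, Parusi\'nski and P\u aunescu \cite{MPP} showed that semialgebraic subsets of a projective variety can be put in general position, stratum by stratum, by one finite-dimensional family of semialgebraic homeomorphisms. Their family is arc-wise analytic in the sense of \cite{PP}. It comes from Zariski equisingularity, so the stratification cuts the nonsingular locus along cylinders over discriminants. A stronger kind of regularity, going back to Kuo \cite{Ku}, asks that the maps be induced by analytic diffeomorphisms of a resolution. Trivializations of this kind are known for families of isolated singularities \cite{Ku,FKS}. For non-isolated singularities, Koike \cite{Ko} treated sets of dimension at most three, with semialgebraic homeomorphisms in place of diffeomorphisms. The difficulty in general, pointed out in the introduction of \cite{PP}, is that a trivialization of the resolution need not respect the fibers of the resolution map.

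Here we prove that the main theorem of \cite{MPP} holds with this stronger regularity, in every dimension, and that neither the resolution nor the stratification has to touch the nonsingular locus. Every resolution is dominated by one to which such a family lifts. We also show that a prescribed resolution will not always do, and that our number of parameters is optimal over $\C$. The proof uses a tower of finite projections, as in \cite{HS,PP,MPP}. In place of Whitney interpolation we use the relative desingularization theorem of Abramovich, Temkin and W{\l}odarczyk \cite{ATW}, which we localize along the exceptional divisors.

\section{Submersive families and resolutions}\label{statements}

Let $\K=\C$ or $\R$. A variety is an integral quasi-projective $\K$-scheme, and a real algebraic set is replaced by its Zariski closure. In this section stratifications and families refer to the sets of $\K$-points. A map is \emph{Nash} if it is real analytic and semialgebraic.

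We follow the terminology of \cite{MPP}. An \emph{algebraic stratification} of $X$ is given by Zariski closed sets $X=X_n\supset\dots\supset X_{-1}=\emptyset$ with $X_j\setminus X_{j-1}$ empty or nonsingular of pure dimension $j$. The strata are the connected components of these differences. Let $U$ be an open ball about $0\in\K^N$. For $\Psi:U\times X\to X$ write $\Psi_t(x)=\Psi^x(t)=\Psi(t,x)$ and $\Phi(t,x)=(t,\Psi(t,x))$. Then $\Psi$ is a \emph{stratified submersive family} if, for every stratum $S$, it restricts to a $C^1$ map $U\times S\to S$ for which all $\Psi_t$ are diffeomorphisms and all $\Psi^x$ are submersions. We call $\Phi$ an \emph{arc-wise analytic trivialization} if
\begin{itemize}
\item it is a semialgebraic homeomorphism, and a real analytic diffeomorphism on each $U\times S$;
\item for every real analytic arc $x(s)$, the map $\Psi(t,x(s))$ is real analytic, and $\K$-analytic in $t$;
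\item $\Phi^{-1}$ is analytic on real analytic arcs.
\end{itemize}

A \emph{triple} $(X,V,\Sigma)$ consists of a projective variety $X$ and Zariski closed sets $\Sigma\subset V\subsetneq X$ such that $X\setminus\Sigma$ is nonsingular and $V\setminus\Sigma$ is a simple normal crossing (snc) divisor in it, possibly empty. A \emph{resolution} of the triple is a projective morphism $\sigma:M\to X$ from a nonsingular variety such that $\sigma$ is an isomorphism over $X\setminus\Sigma$, the set $D=\sigma^{-1}(V)$ is an snc divisor, and $\sigma^{-1}(\Sigma)$ is a union of components of $D$. We always stratify $M$ by the intersections of the components of $D$.

\begin{thm}\label{main}
Let $\rho$ be a resolution of a triple $(X,V,\Sigma)$, with $\dim X=n$. There exist a resolution $\sigma:M\to X$ of the same triple that factors through $\rho$, an algebraic stratification $\mathcal S$ of $X$, a ball $U\subset\K^{2n}$, and stratified submersive families
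$$\Psi:U\times X\to X,\qquad \wt\Psi:U\times M\to M,$$
equal to the identity at $t=0$, with the following properties.
\begin{enumerate}
\item $\wt\Phi(t,m)=(t,\wt\Psi(t,m))$ is a Nash diffeomorphism of $U\times M$, and it is $\K$-analytic in $t$.
\item $\sigma\circ\wt\Psi_t=\Psi_t\circ\sigma$ for all $t\in U$.
\item $\mathcal S$ satisfies the frontier condition and is compatible with the subvariety $\sigma(E)$ for every component $E$ of $D$. Its strata outside $\Sigma$ are those of the snc divisor $V\setminus\Sigma$ in $X\setminus\Sigma$.
\item $\Phi$ is an arc-wise analytic trivialization.
\end{enumerate}
\end{thm}

\begin{rem}
Given proper algebraic subsets $V_i$ of $X=\proj^n$, take $V=\Sigma=\bigcup V_i$ and let $\rho$ principalize the ideal of each $V_i$. This gives the conclusions of \cite[Theorem 1.1]{MPP}, with $2n$ parameters instead of $n+1$, together with (1) and (2). For a hypersurface $V$ one may take $\Sigma=\Sing V$. For any $X$ one may take $V=\Sigma=\Sing X$. Then the connected components of the nonsingular locus are strata, and $\Psi$ is Nash on them. Quasi-projective varieties are handled by adding the part at infinity to $V$ and $\Sigma$.

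The number $2n$ cannot be lowered for $\K=\C$. If $X=\proj^n$ and $V=\emptyset$, there is only one stratum, and $\partial_t\Psi$ maps a trivial bundle of rank $N$ onto $T\proj^n$. The kernel has total Chern class $(1+h)^{-n-1}$, whose term of degree $n$ is nonzero. Hence $N-n\ge n$.

We do not prove that $\sigma$ can be chosen to be a composition of blowings-up with nonsingular centers.
\end{rem}

\begin{rem}\label{real}
For $\K=\R$ the proof first produces families on the complex points, with more parameters, that satisfy (1)--(4) and commute with conjugation.
\end{rem}

The proofs of general position and transversality in \cite[Propositions 1.3 and 1.5]{MPP} use only that the family is semialgebraic and stratified submersive. They therefore apply to $\Psi$ and $\wt\Psi$ at once: a generic $t$ achieves general position in $X$ and in $M$ simultaneously.

A second consequence is that, generically in any projective family, some trivialization of a suitable resolution does descend. Subscripts denote fibers and inverse images.

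\begin{prop}\label{trivial}
Every resolution of a triple $(X,V,\Sigma)$ is dominated by a resolution $\sigma:M\to X$ with the following property. Let $f:X\to T$ be a dominant morphism of projective varieties. Every point $\tau_0$ of some dense Zariski open subset of $T$ has a neighborhood $\Omega$ over which $f\sigma$ has a stratum-preserving Nash trivialization $\wt\Theta:\Omega\times M_{\tau_0}\to M_\Omega$ that induces a semialgebraic homeomorphism $\Theta:\Omega\times X_{\tau_0}\to X_\Omega$.
\end{prop}

\begin{proof}
Take $\sigma$ from Theorem \ref{main}. We work with complex points. The construction commutes with conjugation, so the real case follows from Remark \ref{real}. Since $\sigma\circ\wt\Psi^m=\Psi^{\sigma(m)}$, each stratum $\wt S$ of $M$ is mapped submersively into a stratum $S$ of $X$.

Let $\tau_0$ lie in a nonsingular Zariski open set over which $f$ is a submersion on all strata. For $m\in M_{\tau_0}$ and $x=\sigma(m)$, the map $f\circ\Psi^x=f\sigma\circ\wt\Psi^m$ is a submersion at $0$. For $\tau$ in a small ball $\Omega$ about $\tau_0$, let $t(\tau,m)$ be the small solution of $f\Psi^x(t)=\tau$ that is orthogonal to the kernel of the differential at $0$. It is Nash, and it depends on $m$ only through $x$. Put $\wt\Theta(\tau,m)=\wt\Psi(t(\tau,m),m)$. This map preserves strata and is the identity on the compact manifold $M_{\tau_0}$, so it is a trivialization for $\Omega$ small. It induces a continuous, proper, surjective, stratum-preserving semialgebraic map $\Theta$.

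The submersions $\wt S\to S$ and the diffeomorphisms $\Omega\times\wt S_{\tau_0}\to\wt S_\Omega$ show that $\Theta:\Omega\times S_{\tau_0}\to S_\Omega$ is a real analytic submersion. It is therefore a finite covering. It is bijective over $\tau_0$, and by surjectivity every component of $S_\Omega$ meets $S_{\tau_0}$. Thus $\Theta$ is bijective, and hence a homeomorphism.
\end{proof}

One cannot take $\sigma=\rho$ in Theorem \ref{main}, even if only topological lifts are required. The obstruction is a topological modulus of the kind found by Thom and Nakai \cite{Na}.

\begin{prop}\label{example}
The triple $(\proj^9,\proj^4,\proj^4)$ has a resolution $\rho:R\to\proj^9$ with the following property. No algebraic stratification of $\proj^9$ admits a continuous stratified submersive family of homeomorphisms, with $\Psi_0$ the identity, such that each $\Psi_t$ lifts to a homeomorphism of $R$ preserving every exceptional component.
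\end{prop}

\begin{proof}
Let $C\subset\proj^4$ be the affine open set with coordinates $(x,y,z,\lambda)$, $\lambda\neq0,1$. Put
$$\ell_1=x,\quad \ell_2=y,\quad \ell_3=x+y,\quad \ell_4=x+\lambda y.$$
Let $C_0\subset C\times\proj^2$ be the blowing-up of the ideal $(x,y,z)$, and let $C_a\subset C\times\proj^1$ be that of $(\ell_a,z)$, for $1\le a\le4$. Blow up $\proj^4$ in $\proj^9$. The exceptional divisor is $\proj^4\times\proj^4$. A plane and four lines, pairwise disjoint in the second factor, embed $C_0,\dots,C_4$ disjointly in $C\times\proj^4$. Blow up their closures and resolve over $\proj^4\setminus C$. This gives $R$, with exceptional components $F_a$ that are projective bundles over $C_a$ above $C$.

Suppose that $\Psi$ exists. We work near a point $(0,\lambda)\in C$, with $t$ small. The lift of $\Psi_t$ preserves the fibers of $F_a\to C_a$ over a dense open set, and hence everywhere. The same holds for its inverse. So $\Psi_t|C$ lifts locally to homeomorphisms of all the $C_a$, and it preserves the five centers. In particular the orbit of $(0,\lambda)$ stays in the curve $x=y=z=0$. Choose $(0,\lambda)$ in a stratum of positive dimension. By submersivity there is a small $t$ with $\Psi_t(0,\lambda)=(0,\lambda')$ and $\lambda'\ne\lambda,\bar\lambda$.

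We get a homeomorphism $h$ between the fibers $\proj^2$ of $C_0$ over these two points. On these planes the rational maps $C_0\dashrightarrow C_a$ are the pencils $(\ell_a:z)$, and their base points are cut out by the strict transforms of the centers. So $h$ respects the four pencils, and hence also their common line $z=0$. In the chart $z=1$, normalize $h(0)=0$ by a translation. The first two pencils give $h(x,y)=(f(x),g(y))$. The third shows that $f=g$ is additive, hence $\R$-linear. The fourth gives $f(\lambda y)=\lambda'f(y)$. Thus $\lambda'\in\{\lambda,\bar\lambda\}$, a contradiction.
\end{proof}

\section{Logarithmically smooth projections}\label{projections}

In this section we construct the resolution. All objects are defined over $\K$, and neighborhoods are Zariski open.

A \emph{toroidal pair} is a normal variety with a reduced divisor, its \emph{boundary}, \'etale locally isomorphic to a toric variety with its toric boundary. An \emph{snc pair} is a nonsingular variety with an snc boundary. By a \emph{morphism of pairs} we mean a dominant morphism under which the inverse image of the boundary lies in the boundary. It is \emph{log smooth}, resp.\ \emph{log \'etale}, if its differential on the logarithmic tangent bundles is surjective, resp.\ bijective.

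A nonzero ideal is \emph{monomial} if it is \'etale locally generated by monomials. An invertible ideal with zero set in the boundary is monomial. We call an ideal \emph{almost monomial} if its integral closure is monomial. An ideal and its inverse images are denoted by the same letter. We use the following standard facts (see \cite{KKMS,Ka} for (T1)--(T3)).

\begin{enumerate}
\item[(T1)] Almost monomial ideals are stable under sums, products, and inverse images by morphisms of pairs.
\item[(T2)] The normalized blowing-up of an almost monomial ideal is log \'etale. An ideal that becomes monomial after a proper birational log \'etale morphism is almost monomial.
\item[(T3)] Let $N\to B$ be log smooth and let $B'\to B$ be a birational morphism of toroidal pairs. The normalized main component of $N\times_BB'$, with the union of the inverse images of the two boundaries, is a toroidal pair log smooth over $B'$. We call it the \emph{base change} of $N$; it is the saturated logarithmic fiber product. If $B'$ is the blowing-up of an ideal $K$, it is the normalized blowing-up of $K$ on $N$.
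\item[(T4)] Let $D$ be the support of an effective Cartier divisor on a normal variety $N$, with $N\setminus D$ nonsingular. Then $(N,D)$ has a projective resolution by an snc pair that is an isomorphism over the snc locus and log \'etale over the toroidal locus. (Resolve the toroidal locus by subdividing only the cones that do not belong to the snc locus, starting barycentrically. Extend this blowing-up over $N$ and apply \cite[Theorem 10.45]{Kol}.)
\item[(T5)] A projective birational morphism onto a nonsingular variety is the blowing-up of an ideal whose zero set is the set over which it is not an isomorphism \cite[II.7.17 and Exercise II.7.11]{Ha}.
\end{enumerate}

We also need the following case of \cite[Theorems 1.2.12 and 1.2.14]{ATW}.

\begin{thm}[Abramovich--Temkin--W{\l}odarczyk]\label{atw}
Let $g:N\to B$ be a morphism of snc pairs, and let $N_0\subset N$ be the open set where it is log smooth. There are projective birational morphisms of toroidal pairs $B'\to B$ and $N'\to N$ such that $g$ lifts to a log smooth morphism $N'\to B'$, and the part of $N'$ over $N_0$ is the base change of $N_0$.
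\end{thm}

Here $g$ need not be proper, and the boundaries may be enlarged. By (T3), $B'$ can be replaced by any toroidal pair projective and birational over it.

Now fix a triple $(X,V,\Sigma)$ with $n=\dim X\ge1$. Put $X^n=X$, $H_n=V$, and $X^k=\proj^k$ for $0\le k<n$. Compose a finite morphism $X\to\proj^n$ with the projection from a point outside the image of $V$. This gives a map $X^n\dashrightarrow X^{n-1}$ that is regular near $V$ and finite on $V$. For $0<k<n$ we shall choose a hypersurface $H_k\subset\proj^k$ and a projection $X^k\dashrightarrow X^{k-1}$ from a point outside $H_k$. Put $H_0=\emptyset$, and write $\pi_i$ for any of the composites $X^k\dashrightarrow\proj^i$. Define reduced closed subsets $Y^k_i\subset X^k$ by
$$Y^n_{n-1}=\Sigma,\qquad Y^k_{k-1}=H_k\ \ (k<n),\qquad Y^k_{i-1}=Y^k_i\cap\pi_i^{-1}(H_i)\ \ (0\le i<k).$$
Then $\pi_i$ is regular near $Y^k_i$ and finite on it, and
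\begin{equation}\label{Ys}
Y^k_g=Y^k_i\cap\pi_i^{-1}(Y^i_g)\qquad(g<i<k).
\end{equation}

We shall also choose resolutions $\sigma_k:M^k\to X^k$ of the triples $(X^k,H_k,Y^k_{k-1})$, with boundaries $D^k$. Let $p_i:M^k\dashrightarrow M^i$ be induced by $\pi_i$. A component of $D^k$ has \emph{level} $i$ if it lies over $Y^k_i$ and dominates $\proj^i$. Let $Z^k_i$ be the union of the components of level $i$, and let $I^k_i$ be its reduced ideal.

\begin{prop}\label{tower}
These choices can be made so that $\sigma_n$ factors through a given resolution $\rho$ and, for all $0\le i<k\le n$:
\begin{enumerate}
\item[(a)] $\sigma_k^{-1}(Y^k_i)$ is a union of components of $D^k$, and all the other components dominate $\proj^i$;
\item[(b)] $\pi_i:Y^k_i\setminus Y^k_{i-1}\to\proj^i\setminus H_i$ is finite and \'etale, and the components of $\sigma_k^{-1}(Y^k_i)$ that do not have level $i$ lie over $Y^k_{i-1}$;
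\item[(c)] $p_i:M^k\dashrightarrow M^i$ is a log smooth morphism of pairs on a neighborhood $W^k_i$ of $Z^k_i$.
\end{enumerate}
\end{prop}

The maps in (c) are nested, in analogy with the iterated fibration structures of \cite{ALMP}. Indeed, let $g<i<k$, and suppose that (a) holds for $(i,g)$ and (c) for $(k,i)$. If $E\subset M^k$ has level $g$ and meets $W^k_i$, then $p_i(E\cap W^k_i)$ is irreducible, lies over $Y^i_g$, and dominates $\proj^g$. By (a) it lies in a component of level $g$. Thus
\begin{equation}\label{nest}
p_i(Z^k_g\cap W^k_i)\subset Z^i_g,\qquad\text{and so}\qquad I^i_g\subset I^k_g\ \text{ on } W^k_i.
\end{equation}

We obtain (c) for one pair of indices at a time, by the next lemma.

\begin{lem}\label{step}
Let $1\le j<l\le n$, and suppose that $H_k$, $M^k$ and the projections to $X^k$ have been chosen for $k\ge j$. Assume \textup{(a)} and \textup{(b)} for $i\ge j$. Assume \textup{(c)} for $i>j$, and for $i=j$, $k<l$. After enlarging $H_j$ and replacing the $M^k$ by resolutions that dominate them, these conditions still hold, and \textup{(c)} holds for $(l,j)$.
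\end{lem}

\begin{proof}
Let $\mathcal C$ consist of $(l,j)$ and the pairs for which (c) is assumed.

\smallskip\noindent\emph{Step 1: the new base.}
Let $W=W^l_j$ be a nonempty neighborhood of $Z^l_j$ on which $\pi_j\sigma_l$ is regular. Let $W_0\subset W$ be the open set where $p_j$ is a log smooth morphism of pairs. By \eqref{nest}, and since a composite of log smooth morphisms is log smooth,
\begin{equation}\label{overlap}
Z^l_j\cap Z^l_i\subset W_0\qquad(j<i<l).
\end{equation}
Apply (T4) to the normalized graph of $p_j|W$, with the inverse images of $D^l$ and $D^j$ as boundary. This does not change $W_0$. The resulting morphism to $M^j$ is log smooth over a dense open subset of $M^j$, by generic smoothness on the strata. Theorem \ref{atw} now gives a log smooth morphism $L\to M'^j$, where $M'^j\to M^j$ and $L\to W$ are projective and birational, and $L$ is the base change over $W_0$.

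Enlarge $H_j$ so that $M'^j\to\proj^j$ and $L\to W$ are isomorphisms, with no new boundary, over $\proj^j\setminus H_j$. After a further base change, $M'^j$ is a resolution of $(\proj^j,H_j,H_j)$. The boundary of $L$ is then the union of the inverse images of $D^l$ and $H_j$. From now on $H_j$ and the sets $Y^k_{j-1}$ are the enlarged ones, while $(M^k,D^k)$ are still the old pairs. Put $\Gamma^k=\sigma_k^{-1}(Y^k_{j-1})$. For $i\ge j$, this set contains no component of $Z^k_i$.

By (T5), $M'^j$ is the blowing-up of an ideal $K_j$ on $M^j$, and $L$ is the blowing-up of an ideal $J$ on $W$, both with zero sets over $H_j$. Multiply $K_j$ by the ideal of $H_j$, and then $J$ by a high power of that ideal. The blowings-up are unchanged. Now both zero sets are the full inverse images of $H_j$, and $J\subset K_j$ on $W_0$.

\smallskip\noindent\emph{Step 2: the new resolutions.}
By induction on $k>j$ we define $M'^k\to M^k$, the blowing-up of an ideal $K_k$ with zero set in $\Gamma^k$. For $(k,i)\in\mathcal C$ define an ideal on $W^k_i$ by
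$$J^k_i=J\ \text{ if }(k,i)=(l,j),\qquad J^k_i=K_i\ \text{ otherwise}.$$
By Step 1 and (T3), its normalized blowing-up $L^k_i$ is toroidal and log smooth over $M'^i$. Its boundary is the inverse image of the union of $D^k$ and the zero set of $J^k_i$. To confine this modification to $Z^k_i$, put
\begin{equation}\label{A}
A^k_i=J^k_i+I^k_i .
\end{equation}
This is the unit ideal off $Z^k_i$, so it extends to $M^k$. Its zero set lies in $\Gamma^k$ by \eqref{Ys}. Take the normalized blowing-up of $\prod_iA^k_i$, with the inverse image of $D^k$ as boundary, and let $M'^k$ be its resolution given by (T4). This is an isomorphism off $\Gamma^k$, and (T5) provides $K_k$.

All new components lie over $Y^k_{j-1}$. Hence (a) and (b) persist for $i\ge j$, and the new $Z^k_i$ is the strict transform of the old one.

\smallskip\noindent\emph{Step 3: a neighborhood of the strict transform.}
Let $Q^k_i$ be the normalized blowing-up of $A^k_i$ on $W^k_i$, and let $O^k_i\subset Q^k_i$ be the open set where $A^k_i=J^k_i$. If a sum of two ideals is invertible, then locally it equals one of them. So near a point outside $O^k_i$ we have $A^k_i=I^k_i$, and there the inverse image of $Z^k_i$ lies over $\Gamma^k$. Therefore $O^k_i$ contains the strict transform of $Z^k_i$.

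Since $J^k_i$ is invertible on $O^k_i$, this set is also open in the normalized blowing-up of the monomial ideal $A^k_i$ on $L^k_i$. Thus $O^k_i$ is toroidal and log smooth over $M'^i$. Its boundary is just the inverse image of $D^k$, because $I^k_i\subset J^k_i$ on it.

\smallskip\noindent\emph{Step 4: compatibility of the levels.}
We prove the following by induction on $k$, for all $(k,i)\in\mathcal C$.
\begin{quote}
$(*)$\quad After shrinking $W^k_i$, the morphism from $M'^k$ to $Q^k_i$ is log \'etale over $O^k_i$, and $K_k$ is almost monomial on $O^k_i$.
\end{quote}
By Step 3 this gives (c) and proves the lemma. By (T1), (T2) and (T4), it suffices to show that each $A^k_g$ with $(k,g)\in\mathcal C$ is almost monomial on $O^k_i$ over some neighborhood of each point $m\in Z^k_i$. This is clear if $g=i$ or $m\notin Z^k_g$.

Let $m\in Z^k_i\cap Z^k_g$ with $g\ne i$. By \eqref{overlap}, over a neighborhood of $m$ both $L^k_i$ and $L^k_g$ are base changes, and $J^k_i\subset K_i$, $J^k_g\subset K_g$. The pair $(\max(i,g),\min(i,g))$ is in $\mathcal C$ and is not $(l,j)$. We work over a small neighborhood of $m$.

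Suppose that $g>i$. By \eqref{nest}, $p_g(m)\in Z^g_i$, and on $O^k_i$ we have
$$I^g_i\subset I^k_i\subset J^k_i\subset K_i .$$
Hence $A^g_i=K_i$ on $O^k_i$, and this ideal is invertible. So $p_g$ lifts to a morphism $O^k_i\to O^g_i$. By the description of the boundaries in Step 3, it is a morphism of pairs. By $(*)$ for $(g,i)$, the ideal $K_g$ is almost monomial on $O^k_i$. Therefore so is $A^k_g=K_g+I^k_g$.

Suppose that $g<i$. Now $p_i(m)\in Z^i_g$. The ideal $A^i_g=K_g+I^i_g$ is invertible and monomial on $M'^i$, and hence on $O^k_i$. Locally on $O^k_i$ it equals $I^i_g$ or $K_g$. In the first case
$$J^k_g\subset K_g\subset I^i_g\subset I^k_g,$$
so $A^k_g=I^k_g$ is monomial. In the second case $K_g$ is invertible and monomial. Then $O^k_i$ maps locally, as a pair, to the normalized blowing-up of $K_g$ near $m$. This blowing-up is the base change $L^k_g$, on which $A^k_g$ is monomial. This proves $(*)$.
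\end{proof}

\begin{proof}[Proof of Proposition \ref{tower}]
Start with $\sigma_n=\rho$. Then (a) holds for $i=n-1$, because $\pi_{n-1}$ is finite on $V$. We descend on $j$, assuming (a) for $i\ge j$ and (b), (c) for $i>j$. If $j=0$, conditions (b) and (c) hold trivially for $i=0$, and we are done.

If $j>0$, choose $H_j$ large enough that (b) holds for $i=j$. Choose any $M^j$, and apply Lemma \ref{step} for $l=j+1,\dots,n$ in turn. Then choose a projection from a point outside the final $H_j$.

It remains to check (a) for $i=j-1$. This is clear for $k=j$, so let $k>j$. By (a) and (b) for $i=j$, every component of $D^k$ either dominates $\proj^j$ or lies over $Y^k_{j-1}$. We must show that each $m\in\sigma_k^{-1}(Y^k_{j-1})$ is in a component of the second kind. If $m\notin Z^k_j$, this follows from the same conditions. If $m\in Z^k_j$, then $p_j(m)\in D^j$. By (c), some component of $D^k$ through $m$ is mapped into $D^j$, and it does not dominate $\proj^j$.
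\end{proof}

\section{Logarithmic families}\label{families}

From now on we use complex points and the classical topology. Let $(M,D)$ be a projective snc pair of dimension $k$, regarded as a compact Nash manifold. Maps depending on $t\in\C^N$ are germs along $\{0\}\times M$. We call such a germ \emph{admissible} if it is Nash, holomorphic in $t$, and, when $\K=\R$, commutes with conjugation.

A Nash germ on $\R^N\times M$ with values in a nonsingular complex variety extends uniquely to a Nash germ on $\C^N\times M$ that is holomorphic in $t$. One substitutes complex values of $t$ in the local algebraic power series and uses compactness of $M$. We call this \emph{complexification}.

Cover $M$ by finitely many polydiscs with algebraic coordinates $u_1,\dots,u_k$ in which $D=\{u_1\cdots u_r=0\}$. For $m$ in a slightly smaller polydisc and $c\in\C^k$ small, let $m*c$ be the point with coordinates
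$$\bigl(u_1(1+c_1),\dots,u_r(1+c_r),\,u_{r+1}+c_{r+1},\dots,u_k+c_k\bigr).$$
This has an invariant meaning. Blow up $M\times M$ along $E\times E$ for each component $E$ of $D$, and remove the strict transforms of all $E\times M$ and $M\times E$. The result $P$ is smooth over the first factor, and the diagonal lifts to a section $\delta:M\to P$. The pairs $(m,c)$ are coordinates near $\delta(M)$, and $m*c$ is the second projection. The vertical tangent bundle along $\delta$ is the logarithmic tangent bundle $T^{\log}M$.

A \emph{logarithmic family} on $M$ is an admissible germ given locally by
\begin{equation}\label{logfamily}
\Psi(t,m)=m*c(t,m),\qquad c(0,m)=0,
\end{equation}
with $c$ Nash and holomorphic in $t$. Its derivative is $\dot\Psi_m=\partial_tc(0,m):\C^N\to T^{\log}_mM$. We call $\Psi$ \emph{transitive} if $\dot\Psi_m$ is surjective for all $m$.

By compactness, on a small ball $U$ the map $\Phi$ associated with a logarithmic family is a Nash diffeomorphism of $U\times M$ preserving the strata. Its inverse again has the form \eqref{logfamily}, with $c$ Nash though not necessarily holomorphic in $t$. If $\Psi$ is transitive, then $\partial_tc$ is surjective on $U\times M$ for $U$ small, so $\Psi$ is stratified submersive.

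The next lemma gives a logarithmic Nash analogue of Gromov's dominating sprays \cite{Gr}.

\begin{lem}\label{spray}
Every projective snc pair carries a transitive logarithmic family.
\end{lem}

\begin{proof}
Let $x$ be homogeneous coordinates on $M$. Multiply generating sections of $T^{\log}M\otimes\mathcal O(d)$, defined over $\K$, by $\bar x^\alpha/|x|^{2d}$ with $|\alpha|=d$. This gives Nash sections $\xi_1,\dots,\xi_q$ that span $T^{\log}M$. Representing the points of projective space by Hermitian projectors, embed $P$ as a Nash submanifold of a Euclidean space. If $\K=\R$, conjugation acts on this space by an isometry.

For small $w\in\R^q$, let $\epsilon(w,m)$ be the point of the fiber $P_m$ nearest to $\delta(m)+\sum w_a\xi_a(m)$. This is Nash, and $\partial\epsilon/\partial w_a=\xi_a$ at $w=0$. Its complexification still takes values in $P_m$, by the identity theorem. Compose it with the second projection.
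\end{proof}

\begin{lem}\label{extension}
Let $F$ be a union of components of $D$. Let $v:\C^N\times F\to\C^q$ be a germ that is admissible on each component and vanishes at $t=0$. Then $v$ has an admissible extension to $\C^N\times M$ that vanishes at $t=0$.
\end{lem}

\begin{proof}
Baro, Fernando and Ruiz \cite[Theorem 1.6 and \S2]{BFR} proved the following. If a Nash subset of an affine Nash manifold is locally a union of coordinate subspaces, then every function on it that is Nash on each irreducible component extends to a Nash function on the manifold. Apply this to $B\times F\subset B\times M$, where $B\subset\R^N$ is a small ball. Subtract the value of the extension at $t=0$, and if $\K=\R$ average over conjugation. The complexification extends $v$, by the identity theorem.
\end{proof}

Finally, let $p$ be a morphism of snc pairs, defined on a Zariski open subset of $M$. The boundary coordinates of the target pull back to monomials times units. So in charts
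\begin{equation}\label{phi}
p(m*c)=p(m)*\phi(m,c),
\end{equation}
where $\phi$ is holomorphic and Nash, and $\phi(m,0)=0$. The map $\phi$ is the coordinate expression of the induced map between the spaces $P$, and $\partial_c\phi(m,0)$ is the logarithmic differential $\dlog p$ at $m$.

\section{Construction of the lifted deformation}\label{construction}

Fix the data of Proposition \ref{tower}. We build families on $M^0,M^1,\dots,M^n$ in turn, correcting each along one boundary component at a time.

\begin{prop}\label{deformation}
There are transitive logarithmic families $\Psi^k$ on $M^k$, $0\le k\le n$, with a common parameter space, such that for $i<k$,
\begin{equation}\label{cover}
p_i(\Psi^k(t,m))=\Psi^i(t,p_i(m))\qquad\text{for all } m\in Z^k_i .
\end{equation}
\end{prop}

\begin{proof}
The space $M^0$ is a point. Suppose that the $\Psi^i$ have been constructed for $i<k$, with local expressions $c^i$ as in \eqref{logfamily}. When new parameters are added, the maps already constructed are taken to be independent of them. Let $e(w,m)=m*c^e(w,m)$, $w\in\C^q$, be a transitive logarithmic family on $M^k$, given by Lemma \ref{spray}. We look for $\Psi^k$ in the form
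$$\Psi^k(t,m)=e(w(t,m),m),$$
with $w$ admissible and $w(0,m)=0$. Every such map is a logarithmic family.

List the components $E_1,\dots,E_r$ of $\bigcup_iZ^k_i$ in order of nonincreasing level. For $1\le a\le r+1$, let $h_a$ be a real Nash function on $M^k$ with zero set $E_1\cup\dots\cup E_{a-1}$, invariant under conjugation if $\K=\R$. Start with $w=0$.

Suppose that \eqref{cover} holds on $E_1,\dots,E_{a-1}$, each with its own level, and let $E_a$ have level $i$. Add new parameters $s_a\in\C^q$ to $t$, and replace $w$ by $w+h_as_a$. This changes nothing on the earlier components. For $m\in E_a$ the map
$$\Lambda_m=\dlog p_i\circ\dot e_m:\C^q\to T^{\log}_{p_i(m)}M^i$$
is surjective, by (c). With $\phi$ as in \eqref{phi} for $p_i$, consider the equation
\begin{equation}\label{correct}
\phi\bigl(m,c^e(w(t,m)+v,m)\bigr)=c^i(t,p_i(m)),\qquad v\in(\ker\Lambda_m)^\perp .
\end{equation}
It does not depend on the charts. By the implicit function theorem it has a unique small solution $v(t,m)$, which is admissible on $E_a$ and vanishes at $t=0$. Equation \eqref{correct} implies \eqref{cover} for $w+v$, and is equivalent to it when $p_i(m)\notin D^i$.

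We claim that $v=0$ on $E_a\cap E_b$ for $b<a$. Let $g\ge i$ be the level of $E_b$, let $m\in E_a\cap E_b$, and put $m_t=e(w(t,m),m)$. If $g=i$, then $p_i(m_t)=\Psi^i(t,p_i(m))$ by assumption. If $g>i$, then $p_g(m)\in Z^g_i$ by \eqref{nest}, and again
$$p_i(m_t)=p_i(p_g(m_t))=p_i(\Psi^g(t,p_g(m)))=\Psi^i(t,p_i(m)).$$
So $v(t,m)=0$ if $p_i(m)\notin D^i$. Near $E_a$, the set $p_i^{-1}(D^i)$ is a union of components of $D^k$. These differ from $E_a$ and $E_b$, which dominate $M^i$. Since $D^k$ has normal crossings, they meet $E_a\cap E_b$ in a nowhere dense set. The claim follows by continuity.

Extend $v$ by zero on $E_1\cup\dots\cup E_{a-1}$, and then to $M^k$ by Lemma \ref{extension}. Replace $w$ by $w+v$. Now \eqref{cover} holds on $E_1,\dots,E_a$, and later steps do not change $w$ on these components. After step $r$, add one more term $h_{r+1}s_{r+1}$.

It remains to prove transitivity. Off $\bigcup E_a$, the derivative in $s_{r+1}$ is $h_{r+1}(m)\dot e_m$, which is surjective. Otherwise let $E_a$ be the first component containing $m$, and let $i$ be its level. Then $h_a(m)\ne0$. The right side of \eqref{correct} does not involve $s_a$. Hence, for the final $w$, the derivative $\partial w/\partial s_a$ at $(0,m)$ is $h_a(m)$ times the orthogonal projection onto $\ker\Lambda_m$. So the image of $\dot\Psi^k_m$ contains $\dot e_m(\ker\Lambda_m)=\ker\dlog p_i$. Differentiating \eqref{correct} also gives $\dlog p_i\circ\dot\Psi^k_m=\dot\Psi^i_{p_i(m)}$, which is surjective. Thus $\dot\Psi^k_m$ is surjective.
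\end{proof}

\subsection{Proof of Theorem \ref{main}}
We may assume $n\ge1$. Put $M=M^n$, $\sigma=\sigma_n$, $Y_i=Y^n_i$ and $\wt\Psi=\Psi^n$, defined on a small ball $U\subset\C^N$. We first prove the theorem for complex points and these $N$ parameters. By Section \ref{families}, $\wt\Psi$ is stratified submersive and satisfies (1).

\smallskip\noindent\emph{Descent.}
Let $\mathcal S$ consist of the normal crossing strata of $X\setminus\Sigma$ and the connected components of the sets $Y_i\setminus Y_{i-1}$. On $X\setminus\Sigma$ put $\Psi=\wt\Psi$. By (b), $Y_i\setminus Y_{i-1}$ is a finite unramified covering of $\proj^i\setminus H_i=M^i\setminus D^i$. On it, let $\Psi$ be the unique continuous lift of $\Psi^i$ that is the identity at $t=0$. Since the $\Psi^i$ are transitive, $\Psi$ is stratified submersive. Moreover $\Phi$ is a real analytic diffeomorphism on each $U\times S$, and in particular it is bijective.

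If $\sigma(m)\in Y_i\setminus Y_{i-1}$, then $m\in Z^n_i$ by (a) and (b). The map $t\mapsto\sigma(\wt\Psi(t,m))$ takes values in $Y_i$, and by \eqref{cover} it lifts $t\mapsto\Psi^i(t,p_i(m))$. This proves (2). Since $\sigma$ is proper and surjective, $\Phi$ and $\Phi^{-1}$ are continuous and semialgebraic.

\smallskip\noindent\emph{The stratification.}
The orbits $\Psi^x(U)$ are open in the strata. So a closed set invariant under all $\Psi_t$ meets each stratum in an open and closed subset, and is a union of strata. This applies to the sets $\sigma(E)$ and to the closures of strata. The strata are nonsingular irreducible locally closed complex subvarieties. It follows that the union $X_j$ of the strata of dimension at most $j$ is Zariski closed and defined over $\K$, and that these sets define $\mathcal S$. This proves (3).

\smallskip\noindent\emph{Arcs.}
Let $x(s)$ be a germ of a real analytic arc in $X$, and extend it to complex $s$. For small $s\ne0$ it lies either in $X\setminus\Sigma$ or in a single set $Y_i\setminus Y_{i-1}$. In the first case it lifts to $M$ by properness, and $\Psi(t,x(s))$ is analytic by (1) and (2).

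In the second case, let $\widehat Y\to M^i$ be the normalization of $M^i$ in the covering $Y_i\setminus Y_{i-1}$. Since $Y_i$ is finite over $\proj^i$, there is a proper morphism $\nu:\widehat Y\to Y_i$ that is an isomorphism over $Y_i\setminus Y_{i-1}$. So the arc lifts to an analytic arc $y(s)$ in $\widehat Y$. Let $b(s)$ be its image in $M^i$.

Over a coordinate polydisc, each connected component of $\widehat Y$ is the quotient of a covering $u_a=z_a^d$, $a\le r$, by a subgroup of $\mu_d^r$. The substitutions $z_a\mapsto z_a(1+c_a)^{1/d}$ for $a\le r$, and $u_a\mapsto u_a+c_a$ for $a>r$, commute with this group. Hence the operation $*$ lifts to a holomorphic map $(y,c)\mapsto y*c$ into $\widehat Y$. By uniqueness of lifts and continuity,
$$\Psi(t,x(s))=\nu\bigl(y(s)*c^i(t,b(s))\bigr).$$
This is real analytic, and holomorphic in $t$. The same argument for the inverse families, which also have the form \eqref{logfamily}, shows that $\Phi^{-1}(t,x(s))$ is real analytic in $(t,s)$. This proves (4).

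\smallskip\noindent\emph{Real points and parameters.}
If $\K=\R$, all the families commute with conjugation, which justifies Remark \ref{real}. For real $t$ they preserve the real points, and their differentials at real points are real. So all the conclusions hold for the real points, with the connected components of the real parts of the strata as strata.

Finally, for $m\in M^k(\K)$, the linear maps $\alpha:\K^{2n}\to\K^N$ for which $\dot\Psi^k_m\circ\alpha$ is not surjective form a set of $\K$-codimension at least $2n-k+1>k$. By a semialgebraic dimension count, some $\alpha$ avoids these sets for all $k$ and all $m\in M^k(\K)$. Substitute $\alpha(t)$ for $t$. By compactness, the resulting families on the $M^k(\K)$ are stratified submersive on a small ball in $\K^{2n}$. By its definition through coverings, so is $\Psi$. Properties (1)--(4) are unaffected. \qed

\end{document}
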